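# Exact 2-means in $1.7297^n$ time without fast matrix multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aman, Karthik C. S. and Punna proved that Euclidean 2-means can be solved exactly in time $1.7297^n\,\mathrm{poly}(n,d)$. Their saving over $2^n$ comes entirely from fast matrix multiplication. We give a short, self-contained proof that does not use it. The main observation is that every product vector, written in one of finitely many fixed bases, is a sparse vector plus a few product vectors of exponentially smaller norm.

## 1. Introduction

In the 2-means problem we are given points $q_1,\dots,q_n\in\mathbb Z^d$. We must split them into two clusters so as to minimize the sum of the squared distances from each point to the centroid of its cluster. Let $M\ge1$ bound the absolute values of the coordinates.

**Theorem 1.** *A deterministic algorithm finds an optimal 2-means clustering in time $1.7291^n\,\mathrm{poly}(n,d,M)$. In particular, if $M=2^{o(n)}$, it runs in time $1.7297^n\,\mathrm{poly}(n,d)$.*

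The second sentence is the main theorem of Aman, Karthik C. S. and Punna [1, Theorem 1.1]. We derive Theorem 1 from a counting statement.

**Theorem 2.** *Given a positive integer $R$ and a polynomial $f$ of degree at most two in $n$ variables over $\mathbb Z/R\mathbb Z$, one can count the zeros of $f$ in $\{0,1\}^n$ deterministically in time $1.7291^n\,\mathrm{poly}(n,R)$.*

### Known proofs

The proof in [1] reduces 2-means to weighted 2-CSP and calls Williams's algorithm [2]. That algorithm reduces 2-CSP to triangle detection, and hence to matrix multiplication. The resulting base is $2^{\omega/3}$, where $\omega$ is the matrix multiplication exponent.

The difficulty of this route lies in bounding $\omega$. Schoolbook multiplication gives base $2$, Strassen's algorithm gives $1.913$, and even the Coppersmith–Winograd bound does not reach $1.7297$. The paper [1] uses the computer-assisted bound $\omega\le2.371552$ of [3].

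In 2026 OpenAI proved $\omega\le9/4$ [4], which lowers the base to $1.682$. Pass [5] gave a constructive proof of this bound, and Doğan, Lysikov, Sakabe and Walter [6] gave a simplified one.

The simplest previous complete route to Theorem 1 that I know combines the reductions above with the bound $\omega<2.32112$ in [6]. That bound uses the border rank of Strassen's tensor, a separation principle for partially direct sums of tensors, and a case of Schönhage's asymptotic sum inequality.

I know of no earlier proof that avoids matrix multiplication. For the closely related Max-2-SAT problem, Kutzkov [7] reported in October 2026 that Williams's algorithm was still the only one known to beat $2^n$ on all instances.

### What is new

We remove matrix multiplication, and with it all the theory needed to bound $\omega$. The proof below relies on none of the cited results. Its tools are one elementary integral, the Cauchy–Schwarz inequality, and the identity

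$$
\frac1K\sum_{\xi^K=1}\xi^{\,j}=
\begin{cases}1&\text{if }K\mid j,\\0&\text{otherwise.}\end{cases}
\tag{1}
$$

The new step is Lemma 2. The gain is in simplicity, not speed: our base is larger than $1.682$, and our polynomial factor has a very large degree.

**The idea.** Counting the zeros of $f$ amounts to taking many inner products of one fixed vector of length $2^m$ with product vectors. In a randomly rotated basis, a product vector has almost all its mass on about $e^{m/2}\approx1.65^m$ coordinates. We sum over those coordinates directly. By (1), what remains is a short sum of tiny *product* vectors, so we can recurse. A constant number of rounds makes the error negligible.

**Credit for ingredients.** Keeping only the likely coordinates of a product vector is the idea behind Schumacher compression [8]. The remainder is estimated by Chernoff's exponential moment method, and the basis changes use Yates's algorithm [9]. Koivisto [10] treated 2-CSP as a sum-product problem, and Björklund, Kaski and Williams [11] sped up exponential sums by preprocessing a polynomial for evaluation. Lemma 2 is similar in spirit to the low-rank-plus-sparse decompositions of Alman and Williams [12].

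In Sections 2 and 3 we count arithmetic operations and comparisons on a random-access machine. Section 4 checks that polynomially many bits per number suffice.

## 2. Product vectors are sparse plus small

We view vectors of length $2^m$ as functions $\{0,1\}^m\to\mathbb C$, with inner product $\langle\beta,\varphi\rangle=\sum_y\overline{\beta(y)}\varphi(y)$ and the Euclidean norm. A *product vector* has the form

$$
\varphi(y)=\prod_{j=1}^m\varphi_j(y_j),\qquad \varphi_j\in\mathbb C^2 .
$$

It is stored as its list of factors, and $\|\varphi\|=\prod_j\|\varphi_j\|$.

For a $2\times2$ unitary matrix $U$, we abbreviate $U^{\otimes m}\beta$ to $U\beta$. This map preserves inner products. On a product vector it replaces each factor $\varphi_j$ by $U\varphi_j$.

For $v\in\mathbb C^2$ put $F(v)=|v(0)|^{1.96}+|v(1)|^{1.96}$.

**Lemma 1.** *There is a finite set $G$ of $2\times2$ unitary matrices over $\mathbb Q(i)$ with the following property. For every $m$ and all unit vectors $v_1,\dots,v_m\in\mathbb C^2$, some $U\in G$ satisfies $\prod_jF(Uv_j)\le1.01012^m$.*

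*Proof.* Choose $(\lambda,\mu)$ uniformly from the unit sphere of $\mathbb C^2$, and let

$$
U=\begin{pmatrix}\lambda&\mu\\-\bar\mu&\bar\lambda\end{pmatrix}.
$$

For any unit vector $v$, each coordinate of $Uv$ is distributed like $\lambda$. Also $|\lambda|^2$ is uniform on $[0,1]$: normalizing a complex Gaussian vector expresses it as $X/(X+Y)$ with $X,Y$ independent standard exponentials. Hence

$$
\mathbb E\,F(Uv)=2\int_0^1p^{0.98}\,dp=\frac{100}{99}<1.01012 .
$$

Rational points are dense in the sphere, and $F(Uv)$ is uniformly continuous in $(U,v)$. So we may round $(\lambda,\mu)$ to a sufficiently fine finite set of rational points of the sphere, while keeping $\mathbb E\,F(Uv)\le1.01012$ for all unit $v$. Let $G$ be the set of resulting matrices.

By linearity of expectation, some $U\in G$ has $\frac1m\sum_jF(Uv_j)\le1.01012$. The AM–GM inequality finishes the proof. ∎

The set $G$ does not depend on the input and is built into the algorithm. Fix

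$$
r=1+10^{-5},\qquad \tau=507m,\qquad N=\text{the least power of two exceeding }m\tau .
$$

Thus $N=O(m^2)$.

**Lemma 2.** *Given a nonzero product vector $\varphi$, one can find, in $e^{0.508m}\,\mathrm{poly}(m)$ operations, a matrix $U\in G$ and a decomposition*

$$
U\varphi=\sigma+\sum_{\xi^N=1}\psi^{(\xi)} ,
$$

*where $\sigma$ has at most $e^{0.508m}$ nonzero entries and each $\psi^{(\xi)}$ is a product vector of norm at most $r^{-m}\|\varphi\|$.*

*Proof.* Take $U$ from Lemma 1 for the vectors $\varphi_j/\|\varphi_j\|$, and put $\psi=U\varphi$. Let

$$
p_j(b)=\frac{|\psi_j(b)|^2}{\|\psi_j\|^2},\qquad
P(y)=\prod_jp_j(y_j)=\frac{|\psi(y)|^2}{\|\varphi\|^2}.
$$

Then $P$ is a probability distribution. Let $\ell_j(b)$ be the largest integer $\ell\in[0,\tau]$ with $p_j(b)\le r^{-100\ell}$. The integer $L(y)=\sum_j\ell_j(y_j)$ measures how unlikely $y$ is, and $0\le L(y)<N$.

Since $p_j(b)\,r^{2\ell_j(b)}\le p_j(b)^{0.98}$ and $1.01012\le r^{1012}$, Lemma 1 gives

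$$
\sum_yP(y)\,r^{2L(y)}=\prod_j\ \sum_{b\in\{0,1\}}p_j(b)\,r^{2\ell_j(b)}\ \le\ r^{1012m}.
\tag{2}
$$

This is the only property of $U$ we need. The algorithm finds a suitable $U$ by evaluating the product in (2) for each member of $G$.

*The sparse part.* Let $\sigma(y)=\psi(y)$ if $L(y)<\tau$, and $\sigma(y)=0$ otherwise. If $L(y)<\tau$, then every $\ell_j(y_j)$ is less than $\tau$, so maximality gives $p_j(y_j)>r^{-100(\ell_j(y_j)+1)}$. Therefore

$$
P(y)>r^{-100(\tau+m)}=r^{-50800m}\ge e^{-0.508m}.
$$

So there are at most $e^{0.508m}$ such strings $y$. Depth-first search lists them with polynomial delay, because a prefix extends to such a string exactly when its completion by the cheapest remaining bits has $L<\tau$.

*The small part.* By (1), for every integer $L$ with $0\le L<N$,

$$
\mathbf 1[L\ge\tau]=\sum_{l=\tau}^{N-1}\frac1N\sum_{\xi^N=1}(r\xi)^{L-l}
=\sum_{\xi^N=1}c_\xi\,(r\xi)^L,
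\qquad c_\xi=\frac1N\sum_{l=\tau}^{N-1}(r\xi)^{-l}.
$$

Hence $\psi-\sigma$ is the sum of the $N$ vectors

$$
\psi^{(\xi)}(y)=c_\xi\,\psi(y)\,(r\xi)^{L(y)}
=c_\xi\prod_j\psi_j(y_j)\,(r\xi)^{\ell_j(y_j)} .
$$

These are product vectors. Since $|c_\xi|\le r^{-\tau}$, inequality (2) gives

$$
\|\psi^{(\xi)}\|^2\le r^{-1014m}\,r^{1012m}\,\|\varphi\|^2=r^{-2m}\|\varphi\|^2 .\qquad∎
$$

**Lemma 3.** *Let $m$ be sufficiently large. Any vector $\beta$ of length $2^m$ can be preprocessed in $2^m\,\mathrm{poly}(m)$ operations so that the following holds. Given any product vector $\varphi$, one can compute $\langle\beta,\varphi\rangle$ with error at most $4^{-m}\|\beta\|\|\varphi\|$ in $e^{0.508m}\,\mathrm{poly}(m)$ operations.*

*Proof.* For each $U\in G$, tabulate $U\beta$ by applying $U$ along one of the $m$ coordinates at a time. This takes $O(m2^m)$ operations.

If $\varphi=0$, return $0$. Otherwise Lemma 2 gives

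$$
\langle\beta,\varphi\rangle=\langle U\beta,\sigma\rangle+\sum_{\xi^N=1}\langle\beta,U^{-1}\psi^{(\xi)}\rangle .
$$

Compute the first term using at most $e^{0.508m}$ table entries. The other $N$ terms are inner products of $\beta$ with product vectors, so compute them recursively. At depth $t=4\cdot10^5$, stop and return $0$.

There are $O(N^t)=\mathrm{poly}(m)$ calls. We discard at most $N^t$ vectors, each of norm at most $r^{-mt}\|\varphi\|$. By Cauchy–Schwarz, the error is at most $(Nr^{-m})^t\|\beta\|\|\varphi\|$.

For large $m$ we have $N\le r^{m/2}$. Since $r^{10^5}\ge2$, it follows that $(Nr^{-m})^t\le r^{-mt/2}\le4^{-m}$. ∎

## 3. Counting and clustering

**Proof of Theorem 2.** For bounded $n$, use exhaustive search. Otherwise let $m=\lceil0.79n\rceil$, and split the variables into $x\in\{0,1\}^{n-m}$ and $y\in\{0,1\}^m$. As $f$ is quadratic, we can write

$$
f(x,y)=g(x)+h(y)+\sum_{j=1}^m u_j(x)\,y_j .
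$$

For each $R$-th root of unity $\zeta$, put

$$
\beta_\zeta(y)=\zeta^{-h(y)},\qquad \varphi_{\zeta,x}(y)=\prod_j\zeta^{u_j(x)y_j}.
$$

Both vectors have norm $2^{m/2}$. The first does not depend on $x$, and the second is a product vector. By (1), the number of zeros of $f$ is

$$
\frac1R\sum_{\zeta^R=1}\ \sum_x\zeta^{g(x)}\,\langle\beta_\zeta,\varphi_{\zeta,x}\rangle .
\tag{3}
$$

Preprocess each $\beta_\zeta$ once, and evaluate the inner products by Lemma 3. The total error in (3) is at most

$$
2^{n-m}\cdot4^{-m}\cdot2^m=2^{n-2m}\le2^{-0.58n}<\tfrac14 ,
$$

so rounding to the nearest integer gives the exact count.

Up to a factor $\mathrm{poly}(n,R)$, the number of operations is

$$
2^m+2^{n-m}e^{0.508m}\ \le\ 2\cdot\bigl(2^{0.79}\bigr)^n+\bigl(2^{0.21}e^{0.40132}\bigr)^n .
$$

The natural logarithms of the two bases are $0.54758\ldots$ and $0.54688\ldots$. Both are less than $\ln1.7291=0.54760\ldots$. ∎

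**Proof of Theorem 1.** Assume $n\ge2$. Splitting a cluster never increases the cost, so we may require both clusters to be nonempty.

Replace each $q_j$ by $nq_j-\sum_lq_l$. This multiplies all costs by $n^2$. The points now sum to zero, and their coordinates are integers of absolute value at most $2nM$.

Let $z\in\{0,1\}^n$ be the indicator vector of one cluster, and put $k=\sum_jz_j$ and $s=\sum_jz_jq_j$. The two centroids are $s/k$ and $-s/(n-k)$, so the cost is

$$
\sum_j\|q_j\|^2-\Bigl(\frac1k+\frac1{n-k}\Bigr)\|s\|^2 .
$$

Consider the integer quadratic polynomial

$$
f(z)=(n+1)\|s\|^2+k .
$$

Dividing $f(z)$ by $n+1$ with remainder recovers $\|s\|^2$ and $k$, so the value $f(z)$ determines the cost. Moreover $0\le f(z)<R$, where $R=(n+1)(4n^4dM^2+1)$.

Apply Theorem 2 to $f-v$ for each $v\in\{0,\dots,R-1\}$ to learn which values $f$ attains. Among the attained values with $0<k<n$, choose one of least cost. Find a vector $z$ attaining it by fixing the bits one at a time, using $n$ more calls to Theorem 2.

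The total time is $1.7291^n\,\mathrm{poly}(n,d,M)$. If $M=2^{o(n)}$, then every fixed power of $M$ is $O\bigl((1.7297/1.7291)^n\bigr)$, which gives the second assertion. ∎

## 4. Bit complexity

Replace each of the numbers $\zeta^{g(x)}$, $\zeta^{-h(y)}$ and $\zeta^{u_j(x)}$ by an $O(n)$-bit dyadic approximation that lies in the unit disc and has error at most $8^{-n}$. The norms of the vectors do not increase. For each $\zeta$, the sum in (3) expands into $2^n$ products of at most $m+2$ of these numbers or their conjugates. So (3) changes by at most $(m+2)4^{-n}<1/8$, and rounding still gives the exact count.

Do everything else exactly in $\mathbb Q(\theta)$, where $\theta=e^{2\pi i/N}$. This field contains $i$ and has basis $1,\theta,\dots,\theta^{N/2-1}$. One level of recursion adds polynomially many bits to each factor of a product vector, and the depth is constant. Before the final division by $R$, all summands have a common denominator $D^{\mathrm{poly}(n)}$ for a fixed integer $D$. So the long sums also have polynomial bit length.

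After clearing denominators, each comparison in Lemma 2 asks for the sign of a real number $\alpha=\sum_{j<N/2}a_j\theta^j$, where $a_j\in\mathbb Z$ and $H=\sum_j|a_j|\le2^{\mathrm{poly}(n)}$. We have $\alpha=0$ exactly when all $a_j$ vanish. Otherwise the product of the Galois conjugates of $\alpha$ is a nonzero integer. Each conjugate has modulus at most $H$, so $|\alpha|\ge H^{-N}$. Evaluating $\alpha$ to polynomially many bits therefore determines its sign.

Thus Theorems 1 and 2 hold for bit operations.

## 5. Two remarks

**Other problems.** The objectives of Max-Cut and Max-2-SAT are quadratic polynomials. Theorem 2 therefore solves both in $1.7291^n\,\mathrm{poly}(n)$ time, for polynomially bounded integer weights, without fast matrix multiplication.

**The bound in terms of $\omega$.** The paper [1] also states its running time in terms of $\omega$. That form follows from our reduction in Section 3 if one counts zeros by Williams's method [2] instead.

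Split the variables into three nearly equal blocks and write $f=f_1(x,y)+f_2(y,w)+f_3(w,x)$. Let $A_{j,v}$ be the 0/1 matrix recording where $f_j\equiv v\pmod R$. The number of zeros of $f$ is

$$
\sum_{v_1+v_2+v_3\equiv0\ (\mathrm{mod}\ R)}\operatorname{tr}\bigl(A_{1,v_1}A_{2,v_2}A_{3,v_3}\bigr).
$$

This gives time $2^{(\omega+\varepsilon)n/3}\,\mathrm{poly}(n,d,M)$ for 2-means, for every fixed $\varepsilon>0$.
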